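# Typical and average light intensity in one-dimensional Lévy photonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light launched into a waveguide array with Lévy-distributed scatterers was recently conjectured to have a stretched-exponential average profile. We derive the asymptotic stationary profile of the tight-binding model of that experiment, at any scatterer strength. The typical intensity is a stretched exponential, whose rate is set by the smallest Lyapunov exponent in the band. The average intensity is not. For excitation inside the sample it converges to a closed-form profile that depends only on the Lévy index $\alpha$. For excitation near the edge it decays as $x^{-1-\alpha}\ln x$, with a prefactor that we determine.

---

Interference can stop a coherent wave from spreading through a random medium [1]. In one dimension, homogeneous disorder of any strength makes the modes decay exponentially, and arrays of coupled waveguides allow this decay to be imaged site by site [2].

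The picture changes when the distances between scatterers have a heavy tail of index $\alpha<1$. For a monochromatic wave incident on such a sample, random-matrix theory gives $\langle\ln T\rangle\propto-L^\alpha$ and $\langle T\rangle\propto L^{-\alpha}$ for the transmission [3], and $\langle\ln I(x)\rangle\propto-x^\alpha$ for the intensity [4,5]. In a continuum model, stretched-exponential decay of individual eigenfunctions has been proved for almost every boundary condition [6].

A beam launched into a single waveguide $x_0$ poses a different problem, because it excites all energies at once. Ramírez-Yañez, Gorin, Vicencio and Gopar studied it in Lévy photonic lattices [7]. From a single-energy scattering argument they obtained $-\langle\ln I\rangle\propto x_0^\alpha-x^\alpha$ to the left of the source and $-\langle\ln I\rangle\propto(x-x_0)^\alpha$ to the right. They conjectured that $\langle I\rangle$ decays as the exponential of the same functions, with fitted coefficients.

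In this work, we derive both averages directly from the lattice Hamiltonian, with no weak-scattering or random-phase assumption. We find the exact coefficient of $\langle\ln I\rangle$ and correct its right-hand branch. We also show that the conjecture for $\langle I\rangle$ fails asymptotically, and we obtain the laws that replace it. All proofs are in the Supplemental Material.

We consider the model of Ref. [7] on the sites $1,\dots,L$:
$$(H\psi)(x)=\psi(x+1)+\psi(x-1)+V(x)\psi(x),\qquad\psi(0)=\psi(L+1)=0.\tag1$$
The sign of the hopping does not affect intensities. The potential equals $W\neq0$ at the scatterers $S_k=s_1+\dots+s_k$ and vanishes elsewhere. The gaps $s_i\ge1$ are independent, with a common law $p$ satisfying
$$p(1),p(2),p(3)>0,\qquad p(n)\sim\alpha c\,n^{-1-\alpha}\quad(n\to\infty).$$
Positive stable spacings rounded up to integers have these properties. In terms of the normalized real modes $\varphi_j$, with energies $E_j$, the stationary intensity is
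$$I(x)=\lim_{t\to\infty}\frac1t\int_0^t|\langle x|e^{-iHt'}|x_0\rangle|^2dt'=\sum_j\varphi_j(x_0)^2\varphi_j(x)^2.\tag2$$

Let $\gamma(E)$ be the Lyapunov exponent *per scatterer* at an energy in the clean band $[-2,2]$. It is continuous and positive, and we write $\gamma_*$ for its minimum. Let $N$ be the number of scatterers strictly between $x_0$ and $x$. We begin with the logarithmic intensity.

**Theorem 1.** *Let $\alpha<1$. Let $L\to\infty$ with $x_0/L\to u$ and $x/L\to v$, where $u\ne v$ lie in $[0,1)$. Then $\langle|\ln I(x)+2\gamma_*N|\rangle=o(L^\alpha)$. In particular,*
$$\langle\ln I(x)\rangle\sim-2\gamma_*\,\frac{\sin\pi\alpha}{\pi\alpha c}\,\big|x^\alpha-x_0^\alpha\big|.\tag3$$

A single formula covers both sides of the source. Its left branch has the shape found in Ref. [7]. Its right branch differs from $(x-x_0)^\alpha$ because the sequence of scatterers does not restart at $x_0$. Ma and Genack found the same effect in the transmission of a segment [4].

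The average intensity behaves very differently. A scatterer-free chain has $I(x)\ge1/(L+1)$ at every site, so $\langle I(x)\rangle\ge P(s_1>L)/(L+1)$ at every system size. This is already a power law. The exact profile is as follows.

**Theorem 2.** *Let $\alpha<1$ and $x_0/L\to u\in(0,1)$. For all $0\le v_1<v_2\le1$,*
$$\sum_{v_1L<x\le v_2L}\langle I(x)\rangle\longrightarrow\int_{v_1}^{v_2}f_\alpha(u,v)\,dv,$$
*where, with $m=\min(u,v)$ and $M=\max(u,v)$,*
$$f_\alpha(u,v)=\frac{\sin\pi\alpha}{\pi(1+\alpha)}\left[\frac1M\Big(\frac m{M-m}\Big)^{\alpha}+\frac1\alpha\Big(\frac m{1-m}\Big)^{\alpha}\right].\tag4$$

In each large sample, the light fills the gap that contains the source uniformly. The average (4) therefore contains neither $W$ nor $c$. It diverges as $|v-u|^{-\alpha}$ at the source and stays positive at the right end, so it is not of the conjectured form.

When the source stays near the left end, the light must tunnel through several scatterers to reach a long gap. Let $\nu$ be the disorder-averaged spectral measure (local density of states) at $x_0$ in the semi-infinite chain.

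**Theorem 3.** *Fix any $\alpha>0$, a site $x_0$ and $\varepsilon_0>0$. As $x\to\infty$, uniformly in $L\ge(1+\varepsilon_0)x$,*
$$\langle I(x)\rangle\sim\frac{c\Lambda}{1+\alpha}\Big(\frac{\alpha}{x^{1+\alpha}}+\frac1{L^{1+\alpha}}\Big)\ln x,\qquad\Lambda=\int_{-2}^{2}\frac{\nu(dE)}{2\gamma(E)}\in(0,\infty).\tag5$$

The logarithm has a simple origin. A state behind $k$ scatterers has a width of order $e^{-2\gamma k}$. It spreads into a gap of length $\ell$ when this width exceeds the level spacing $1/\ell$. Hence about $\ln\ell/2\gamma$ positions of the long gap contribute equally. A logarithm also occurs in incoherent transmission through Lévy barriers [8], where it comes from adding resistances in series. Equation (5) holds for $\alpha>1$ as well, although the mean spacing is then finite.

In conclusion, stretched-exponential localization describes the typical intensity in a Lévy lattice, while the average intensity is algebraic and is controlled by single long gaps. These results are asymptotic and refer to infinite propagation length. We have not estimated convergence rates, so they do not exclude good stretched-exponential fits for the 50 to 100 sites used in Ref. [7]. Equation (4) offers a test without fitting parameters in longer arrays.

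---

# Supplemental Material

Below, $C$ and $\delta$ are positive constants that may change from line to line. They may depend on $p$, $W$, a fixed energy interval, and the fixed parameters of Theorem 3, but not on $x$ or $L$. We write $\langle X;\Omega\rangle=\langle X\mathbf 1_\Omega\rangle$. "With high probability" means with probability tending to one.

Lemma 2 uses a spectral-gap idea applied to Bernoulli potentials in Ref. [9]. Lemma 4 uses an energy average in the spirit of Carmona's formula [10]. Excluding double resonances by large deviations goes back, in the form used here, to Refs. [11]. Correlator bounds for other one-dimensional potentials appear in Ref. [12].

## I. Transfer matrices and free stretches

For a solution $\psi$ at energy $z$, put $\Psi_m=(\psi(m+1),\psi(m))^{\mathsf T}$ and $r(m)=\|\Psi_m\|$. Then
$$\Psi_m=M(z,V(m))\Psi_{m-1},\qquad M(z,V)=\begin{pmatrix}z-V&-1\\1&0\end{pmatrix}.$$
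Let $T_{a,b}(z)$ be the matrix taking $\Psi_a$ to $\Psi_b$. The solution $\psi^-$ has $\psi^-(0)=0$, $\psi^-(1)=1$. The solution $\psi^+$ has $\psi^+(L+1)=0$, $\psi^+(L)=1$. Modes satisfy $r_j\le1$ and $\sum_jr_j(m)^2\le2$. Outside the band we write $|E|=2\cosh\kappa$, and inside it we set $\kappa=0$.

The scatterers and the walls $0$, $L+1$ cut the chain into *free stretches*. Let $d(x)$ be one plus the distance from $x$ to the nearest scatterer or wall.

**Lemma 1.** *Let $x$ lie in a free stretch of length $\ell$, let $d=d(x)$, and let $\varphi$ be a mode of energy $E$.*

*(i) If $\kappa\ge1/\ell$, then $\varphi(x)^2\le C\kappa e^{-\kappa d}$. Otherwise $\varphi(x)^2\le C/\ell$. In particular $I(x)\le C/d$.*

*(ii) If $\pm E>2$ and $1\le d'\le d$, then $\varphi(x)^2\le(g_\pm\cdot\varphi)^2/d'$. Here $g_\pm$ is the unit vector proportional to $(\pm1)^y$ on $|y-x|<d'$.*

*(iii) For compact $J\subset(-2,2)$ and any $\lambda$, the values $\varphi_j(x)^2$ with $E_j\in J$ and $|E_j-\lambda|\le1/d$ sum to at most $C/d$.*

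*Proof.* With $E=2\cos q$, inside the stretch we have
$$\varphi(y+m)+\varphi(y-m)=2\cos(qm)\varphi(y).$$
Take $y=x\pm m$, on the side with more room. This gives $|\varphi(x)|\le C(|\varphi(x\pm m)|+|\varphi(x\pm2m)|)$ for $m\le\min(\ell/4,1/\kappa)$. Averaging the square over $m$ yields $\varphi(x)^2\le C(\kappa+1/\ell)$. Taking $y=x$ instead gives $\varphi(x)^2\sum_{m<d}\cosh^2\kappa m\le C$ outside the band. These two bounds prove (i). Summing the identity at $y=x$ over $m<d'$ proves (ii).

For (iii), use the vector $\cos q'(y-x)$ on $|y-x|<d$. Its squared norm is at most $2d$, and its overlap with $\varphi_j$ has modulus at least $\delta d|\varphi_j(x)|$ when $|q_j-q'|\le\delta/d$. Apply Bessel's inequality for a bounded number of values $q'$. ∎

We next isolate independent random variables that leave the geometry fixed. Explore the scatterers from $S_0=0$. From a point $m$, move to $m+3$ if that site is a scatterer, and call $\{m+1,m+2\}$ a *cell*. Otherwise move to the first scatterer beyond $m+3$. The exploration restarts at the end of every gap longer than 3.

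Let $\mathcal F$ record the positions of the cells and the potential outside them. Given $\mathcal F$, the cells are independent, and each takes the four patterns in $\{0,W\}^2$ with fixed positive probabilities. Every move uses at most three gaps and creates a cell with probability at least $p(3)$. Hence, given all earlier gaps,
$$P(\text{a run of }n\text{ gaps contains fewer than }\delta n\text{ cells})\le Ce^{-\delta n}.\tag{S1}$$

**Lemma 2.** *There is $\rho<1$ with the following property. Fix the potential outside $n$ cells contained in $[a+1,b]$. For any $z\in\mathbb C$ and any fixed $B,B'\in SL(2,\mathbb C)$,*
$$P\big(\|B'T_{a,b}(z)B\|\le R\big)\le R^2\rho^n.$$

*Proof.* A cell contributes $M(z,0)\,g\,M(z,0)$, where
$$g=\begin{pmatrix}1&0\\V_2&1\end{pmatrix}\begin{pmatrix}1&-V_1\\0&1\end{pmatrix}$$
does not depend on $z$. Let $\pi(g)f=f\circ g^{-1}$, which is unitary on $L^2(\mathbb C^2)$. We claim that $\rho=\|\langle\pi(g)\rangle\|<1$.

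Otherwise there are unit vectors $f$ that are asymptotically invariant under both shears, and so under any fixed powers of them. Choose $m$ with $|mW|\ge2$. The images of $\{|z_1|<|z_2|\}$ under the powers $-m,0,m$ of the upper shear are disjoint. This set therefore has $|f|^2$-mass at most $1/3+o(1)$. The lower shear gives the same bound for its complement, a contradiction.

By independence, $\|\langle\pi(B'TB)\rangle\|\le\rho^n$. Take the matrix element of this operator between the indicators of the balls of radii $1$ and $R$. On the event in question, the first ball is mapped into the second. Their volumes have ratio $R^4$, which gives the bound. ∎

The matrix of one gap is $X(E,s)=M(E,W)M(E,0)^{s-1}$. When $\kappa s>1$, we redefine $X$ to be the identity. Then $\|X^{\pm1}\|\le Cs$, and $X$ is bounded uniformly in $s$ on compact subsets of $(-2,2)$. Let $X_{(i)}$ be a product of $i$ independent copies, so that $\gamma=\lim i^{-1}\langle\ln\|X_{(i)}\|\rangle$.

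**Lemma 3.** *On $[-2,2]$, $\gamma$ is continuous and positive, and $\nu$ has no atoms. Given $E_0\in[-2,2]$ and $\zeta>0$, there is a neighborhood $J$ of $E_0$ such that:*

*(a) $P\big(\|X_{(i)}(E)^{\pm1}e\|\le e^{(\gamma(E_0)-\zeta)i}\big)\le Ce^{-\delta i}$ for all $E\in J$ and all unit vectors $e$.*

*(b) With high probability as $i\to\infty$, all products of consecutive factors of $X_{(i)}(E)$ have norm at most $e^{(\gamma(E_0)+\zeta)i}$, simultaneously for $E\in J$.*

*Proof.* The group generated by $X(E_0,1)$ and $X(E_0,2)$ contains both shears, so it is noncompact and strongly irreducible. By Furstenberg's theorem [13, Part A, Chs. II–III], $\gamma(E_0)>0$. Moreover, $i^{-1}\ln\|X_{(i)}e\|\to\gamma(E_0)$ almost surely for each $e$, and in mean uniformly in $e$. Thus $E_0$ is almost surely not an eigenvalue of the semi-infinite chain, and $\nu(\{E_0\})=0$.

Choose a block length $i_0$ for which the means of $i_0^{-1}\ln\|X_{(i_0)}^{\pm1}e\|$ and $i_0^{-1}\ln\|X_{(i_0)}\|$ are within $\zeta/4$ of $\gamma(E_0)$. By dominated convergence, they stay within $\zeta/2$ on a small $J$. For the norm, this holds even with $\sup_{E\in J}$ inside the mean.

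A second-order expansion in a small $\sigma>0$ gives $\langle\|X_{(i_0)}^{\pm1}e\|^{-\sigma}\rangle\le e^{-\sigma(\gamma(E_0)-2\zeta/3)i_0}$. Iteration and Markov's inequality prove (a). Submultiplicativity and the law of large numbers for the blocks prove (b). Together, (a) and (b) give continuity. ∎

## II. Decay across a group of scatterers

The estimates of this section do not depend on the chain outside the group. Their mirror images also hold, by reflection.

**Lemma 4.** *Fix the potential outside $n$ cells contained in $[a+1,b]$. Let $h\ge\max(b-a,2)$, and let $f$ be a fixed real unit vector supported in $[1,a]$. Let $w_j\ge0$ be random weights that vanish unless $r_j(a)=\min_{[a,b]}r_j\ge e^{-h}$. Suppose that*
$$\sum_jw_j\mathbf 1\{|\lambda-E_j|\le r_j(a)^2\}\le1\quad\text{for all real }\lambda.$$
*Then $\big\langle\sum_jw_j(f\cdot\varphi_j)^2\big\rangle\le Ch^6\rho^n$.*

*Proof.* Consider a mode $\varphi$ with positive weight, energy $E$ and vectors $\Phi_m$. Put $t=r(a)$. Let $\eta$ be the largest power of two not exceeding $t^2/h^2$, and let $z=\lambda+i\eta$ with $|\lambda-E|\le\eta$.

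*Left of $a$.* Let $G=(H_{[1,a]}-i|a\rangle\langle a|-z)^{-1}$ and
$$Y(z)=\operatorname{Im}\langle f|G|f\rangle=\eta\|G^*f\|^2+|(G^*f)(a)|^2.$$
This function does not depend on the cells, and $\int Y(\lambda+i\eta)\,d\lambda=\pi$. On $[1,a]$ we have
$$G^{-1}\varphi=(E-z)\varphi-\big(\varphi(a+1)+i\varphi(a)\big)\delta_a.$$
The Cauchy–Schwarz inequality gives
$$(f\cdot\varphi)^2\le(2\eta+t^2)Y(z)\le3t^2Y(z).\tag{S2}$$

*Between $a$ and $b$.* Let $B_m\in SL(2,\mathbb R)$ have columns $\Phi_m/t$ and $t\Phi_m^\perp/r(m)^2$, where $\perp$ is rotation by a right angle. Then $B_m^{-1}M(E,V(m))B_{m-1}$ is an upper shear, with off-diagonal entry at most $Ct^2/[r(m)r(m-1)]\le C$. Products of these shears have norm at most $Ch$.

Replacing $E$ by $z$ changes each factor by at most $|z-E|/t^2\le2/h^2$. The perturbed product thus has norm at most $Ch(1+C/h)^h$. Since $B_a$ is a rotation,
$$\|B_b^{-1}T_{a,b}(z)\|\le Ch.\tag{S3}$$
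At $z=E$, this argument applies to any real solution whose $r$ is minimal at $a$. It then gives $\|T_{a,b}(E)\|\le Ch\,r(b)/r(a)$.

*Right of $b$.* Normalize $\psi^+$ at energy $z$ so that $\|\Psi_b^+\|=1$, and put $\omega=|\det(\Phi_b,\Psi_b^+)|/r(b)$. Green's identity gives
$$r(b)\,\omega=|z-E|\,\Big|\sum_{m>b}\varphi(m)\psi^+(m)\Big|,\qquad\eta\sum_{m>b}|\psi^+(m)|^2=\tfrac12\big|\det(\Psi_b^+,\overline{\Psi_b^+})\big|\le\omega.$$
The last inequality holds because $\Phi_b$ is real. Hence $\omega\le2\eta/r(b)^2\le2/R^2$, where $R=r(b)/t$.

Let $R'$ be the power of two in $(R/2,R]$. Let $\tilde B\in SL(2,\mathbb C)$ have orthogonal columns, the first being $R'\Psi_b^+$. The bound on $\omega$ shows that $\|\tilde B^{-1}B_b\|\le C$. By (S3), the event
$$\mathcal E(z,R')=\{\|\tilde B^{-1}T_{a,b}(z)\|\le Ch\}$$
occurs. For fixed $z$ and $R'$, the matrix $\tilde B$ does not depend on the cells. Lemma 2 therefore gives $P(\mathcal E)\le Ch^2\rho^n$.

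*Summation.* Average (S2) over $|\lambda-E|\le\eta$, multiply by $w_j$, and sum over the modes. The condition on the weights gives
$$\sum_jw_j(f\cdot\varphi_j)^2\le Ch^2\sum_{\eta,R'}\int Y(\lambda+i\eta)\,\mathbf 1_{\mathcal E(\lambda+i\eta,R')}\,d\lambda.$$
Since $t\ge e^{-h}$, each of $\eta$ and $R'$ ranges over at most $Ch$ fixed values. Taking the average completes the proof. ∎

**Lemma 5.** *Fix the potential outside $n$ cells contained in $[a+1,b]$. Let $h\ge b-a$, and let $g$ be a fixed real unit vector supported in $[b+1,L]$. Then*
$$\Big\langle\sum_j\varphi_j(a)^2(g\cdot\varphi_j)^2\Big\rangle\le Ch^7e^{-\delta n}.$$

*Proof.* Modes with $\varphi_j(a)^2\le e^{-n}$ contribute at most $e^{-n}$. The others have $r_j\ge e^{-Ch}$ on $[a,b]$. Classify them by the site where $r_j$ is minimal on $[a,b]$. At least $(n-1)/2$ cells lie on one side of that site.

If they lie on the right, apply Lemma 4 with $f=\delta_a$ and $w_j=(g\cdot\varphi_j)^2$. If they lie on the left, apply its mirror image with $f=g$ and $w_j=\varphi_j(a)^2$. Finally, sum over the site of the minimum. ∎

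Combining Lemma 5 with (S1) and $I\le1$, we obtain
$$\langle I(x);N\ge n\rangle\le C|x-x_0|^7e^{-\delta n}.\tag{S4}$$

## III. Ensemble average of the logarithmic intensity

We prove Theorem 1. Since (2) is symmetric in $x$ and $x_0$, we assume $x_0<x$.

### A. Typical geometry

We use two facts from renewal theory for $\alpha<1$ [14]. First, the number of scatterers in $[1,y]$ has mean asymptotic to $y^\alpha\sin(\pi\alpha)/(\pi\alpha c)$ and second moment $O(y^{2\alpha})$. Second, by the Dynkin–Lamperti theorem, the ends of the gap containing $uL$, divided by $L$, have limiting density
$$\frac{\alpha\sin\pi\alpha}{\pi}\,g^{\alpha-1}(g'-g)^{-1-\alpha},\qquad0<g<u<g'.\tag{S5}$$

Put $\theta=\alpha^2/10$, and call a gap *long* if it exceeds $L^{1-\theta}$. With high probability:

- **(G1)** At most $L^{\alpha+\theta}$ gaps start in the chain, and at most $L^{2\alpha\theta}$ of them are long.
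- **(G2)** Each of these long gaps is preceded by at least $\ln^2L$ cells within distance $L^{\alpha/2}$, inside the chain. Unless it crosses the right wall, it is also followed by such cells.

Property (G1) follows from Wald's identity and Markov's inequality. For (G2), require the $C\ln^2L$ neighboring gaps on each side to be shorter than $L^{\alpha/3}$ and to contain enough cells. By (S1) and a union bound, this fails with probability at most
$$CL^{\theta+\alpha\theta}\big(L^{-\alpha^2/3}\ln^2L+e^{-\delta\ln^2L}\big)+o(1)\longrightarrow0.$$
The $o(1)$ term covers a long gap among the first $C\ln^2L$ gaps, or a scatterer within $L^{\alpha/2}$ of the right wall.

### B. Lower bound

Fix $|E|<2$. Let $z=E+i\eta$ with $\eta=L^{-2}$, and let $G=(H-z)^{-1}$. The spectral expansion gives $\eta|G(x,x_0)|\le\sqrt{LI(x)}$. On the other hand,
$$G(x,x_0)=G(x_0,x_0)\frac{\psi^+(x)}{\psi^+(x_0)},\qquad|G(x_0,x_0)|\ge\frac\eta C,\qquad\Big|\frac{\psi^+(x+1)}{\psi^+(x)}\Big|\le\frac1\eta.$$
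The last ratio is, up to sign, a diagonal Green function of the chain $[x+1,L]$. It follows that
$$I(x)\ge C^{-1}L^{-13}\|T_{x_0,x}(z)\|^{-2}.$$

Each gap matrix at $z$ is bounded and differs from its value at $E$ by $O(1/L)$. Thus, in every realization,
$$0\le-\ln I(x)\le C(N+\ln L).\tag{S6}$$
Now group the gaps into blocks of a large fixed length. By the law of large numbers, the partial sums of the logarithmic block norms deviate from their means by $o(L^\alpha)$, in probability and uniformly over the chain. Choosing $\gamma(E)$ close to $\gamma_*$, we obtain $\ln I(x)\ge-2\gamma_*N-\zeta L^\alpha$ with high probability, for any $\zeta>0$.

### C. Upper bound

Put $\kappa_1=L^{\alpha-1}\ln L$. By (S5), $d(x)\ge L/\sqrt{\ln L}$ with high probability. By Lemma 1(i), modes with $\kappa>\kappa_1$ then contribute at most $C\exp(-L^\alpha\sqrt{\ln L})$. It remains to treat energies in $\mathcal J=[-2\cosh\kappa_1,2\cosh\kappa_1]$.

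Let $i=\lceil\ln^2L\rceil$. An interval $[m,m']$ between two scatterers of the chain is an *ordinary block* if it consists of $i$ gaps, none exceeding $1/\kappa_1$. It is a *long block* if it is one long gap. Put $\beta=(\gamma_*-\zeta)i$ in the first case and $\beta=-L^{2\alpha/3}$ in the second. Define
$$F^-=\{E\in\mathcal J:r^-(m')\le e^\beta r^-(m)\},\qquad F^+=\{E\in\mathcal J:r^+(m)\le e^\beta r^+(m')\}.$$
For a long block, $F^-$ is declared empty unless the cells of (G2) precede it, and $F^+$ unless they follow it. The set $F^-$ depends on the chain up to $m'$, and $F^+$ on the chain from $m$ onward. Each is defined by one polynomial inequality, so it is a union of $O(L)$ closed intervals.

For fixed $E,m,m'$, and given a scatterer at $m$, the probability that $[m,m']$ is a block with $E\in F^\pm$ is at most $L^Ce^{-\delta\ln^2L}$. For ordinary blocks this follows from Lemma 3(a) and the compactness of $[-2,2]$.

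For a long block, $r^-$ changes by a factor at most $\exp(CL^{\alpha/2})$ along the preceding cells. If $E\in F^-$, the minimum of $r^-$ over these cells and the gap is therefore attained in the gap. The mirror image of (S3) applies at $z=E$. After rounding $R$ to a power of two, its matrix $B$ is determined by the potential to the left of the cells. Lemma 2, summed over the position of the minimum and the $O(L)$ values of $R'$, gives probability at most $CL^4\rho^{\ln^2L}$. The case of $F^+$ is symmetric.

Consider the set $F^-$ of one block and the set $F^+$ of a later block. Given the scatterer that ends the first block, they are independent. *If they intersect, then the left endpoint of a component of one lies in the other.* There are $O(L)$ endpoints and $O(L^4)$ pairs of blocks. Hence, with high probability, no such pair of sets intersects.

Let $a<b$ be any two scatterers in the chain. Split the gaps between them at every gap exceeding $1/\kappa_1$, and group the runs into ordinary blocks. Apart from the long blocks, this leaves at most $(i+1)(1+\#\{s>1/\kappa_1\})$ gaps. Each leftover gap changes $\ln r$ by at most $\ln(CL)+\kappa_1s$. By Wald's identity, over the whole chain,
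$$\langle\#\{s>1/\kappa_1\}\rangle\le C(L\kappa_1)^\alpha,\qquad\kappa_1\Big\langle\sum_{s\text{ not long}}s\Big\rangle\le CL^{\alpha-\theta(1-\alpha)}\ln L.$$
So the leftover gaps have total effect $o(L^\alpha)$ with high probability. By (G1), the long blocks satisfy $\sum|\beta|\le L^{2\alpha\theta+2\alpha/3}=o(L^\alpha)$.

Take a mode with $E\in\mathcal J$, and locate the first block, if any, with $E\in F^-$. Across each earlier block, $r$ is multiplied by more than $e^\beta$ going right. For each later block $E\notin F^+$, so $r$ is multiplied by more than $e^\beta$ going left. Since $r\le1$,
$$\ln[r(a)r(b)]\le-(\gamma_*-\zeta)\,\#\{\text{gaps in }[a,b]\}+o(L^\alpha),$$
uniformly over these modes and over $a,b$.

Within a free stretch, $|\varphi|$ is at most $CL$ times the larger value of $r$ at the scatterers bounding it. In the band this follows from $\|M(E,0)^m\|\le Cm$, and outside it from the convexity of $|\varphi|$. Summing over at most $L$ modes gives $\ln I(x)\le-2(\gamma_*-\zeta)N+o(L^\alpha)$ with high probability.

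The two bounds show that $L^{-\alpha}(\ln I+2\gamma_*N)\to0$ in probability. By (S6), this quantity has bounded second moment, so it also converges in mean. The asymptotics of $\langle N\rangle$ give Eq. (3). ∎

## IV. Average intensity for excitation inside the sample

We prove Theorem 2. By (S5), $x_0$ lies in a long gap with high probability, and $L/d(x_0)$ is bounded in probability. Let $\ell'$ be the length of its free stretch.

By (G2), all but $O(L^{\alpha/2})$ sites outside the stretch are separated from $x_0$ by at least $\ln^2L$ cells. By Lemma 5, such sites carry total mean intensity at most $CL^8e^{-\delta\ln^2L}$. Each remaining outside site carries at most $C/d(x_0)$, by Lemma 1(i). The intensity outside the stretch thus tends to zero in probability.

The spectral measure $\mu=\sum_j\varphi_j(x_0)^2\delta_{E_j}$ has the moments of the clean infinite chain up to order $d(x_0)-1$. It therefore converges to the arcsine law on $[-2,2]$. Up to an arbitrarily small weight, we may restrict to a compact subinterval of $(-2,2)$.

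There each mode equals $a_j\sin(q_jy+\vartheta_j)$ in the stretch. Its mass on any $m$ consecutive sites of the stretch is $a_j^2(m/2+O(1))$, with $a_j^2\le C/\ell'$. Hence the total intensity in an interval equals the fraction of the stretch lying in that interval, up to an error that vanishes in probability.

Averaging with (S5) gives the density
$$\frac{\alpha\sin\pi\alpha}{\pi}\int_0^mdg\int_M^\infty dg'\,\frac{g^{\alpha-1}(g'-g)^{-1-\alpha}}{\min(g',1)-g},$$
with $m,M$ as in Theorem 2. The $g'$ integral equals
$$\frac{g^{\alpha-1}}{1+\alpha}\Big[(M-g)^{-1-\alpha}+\frac1\alpha(1-g)^{-1-\alpha}\Big].$$
Finally, $\int_0^mg^{\alpha-1}(M-g)^{-1-\alpha}dg=(\alpha M)^{-1}[m/(M-m)]^\alpha$, which gives Eq. (4). ∎

## V. Average intensity for excitation near the edge

We prove Theorem 3. Put
$$K=\lceil\Xi\ln x\rceil,\qquad D=(\ln x)^{1+6/\alpha},\qquad n_0=\lceil(\ln x)^{1/3}\rceil,$$
where $\Xi$ is a large constant. A contribution is *negligible* if it is $o(x^{-1-\alpha}\ln x)$.

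### A. Reduction to one long gap

By (S4), realizations with $S_K\le x$ are negligible. Otherwise, Lemma 1(i) gives
$$I(x)\le\frac Cx+C\sum_{i\le K}\frac{\mathbf 1\{|S_i-x|\le x/2\}}{1+|S_i-x|}.$$
The $i$th term of the sum requires one of $s_1,\dots,s_i$ to be at least $x/2K$. For the term $C/x$, the condition $S_K>x$ requires the same with $i=K$. Summing over the length of this gap, with the others fixed, gives at most $C(K/x)^{1+\alpha}\ln x$.

Requiring a second gap larger than $D$ among the first $2K$ costs a factor $CKD^{-\alpha}$. Such realizations contribute at most $CK^{4+\alpha}D^{-\alpha}x^{-1-\alpha}\ln x$, which is negligible.

We are left with the disjoint events $\Omega_{k,\ell}$, $k<K$, on which $S_K>x$ and $s_{k+1}=\ell$ is the only one of the first $2K$ gaps exceeding $D$. In this section we call it the long gap. On these events $S_k\le KD$ and $\ell\ge x-KD$.

The event $\Omega_{k,\ell}$ is contained in the $\mathcal F$-measurable event that a gap of length $\ell$ starts at some site in $[0,KD]$. For each starting site, this has probability at most $p(\ell)$. Lemmas 4 and 5 can therefore be used on $\Omega_{k,\ell}$ at the price of a factor $KD+1$. Also, (S1) holds for runs of other gaps conditionally on $s_{k+1}=\ell$. Any factor $e^{-\delta n_0}$ beats all the resulting powers of $\ln x$.

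### B. Subleading contributions

*Observation point beyond the long gap.* If $S_{k+1}\le x$, then $\ell\in[x-2KD,x]$ and $p(\ell)\le Cx^{-1-\alpha}$. Suppose at least $n_0$ gaps lie before the long gap, or between it and $x$. They lie within $KD$ of $x_0$ or of $x$. Then (S1) and Lemma 5, or its mirror image, make the contribution negligible.

Otherwise $k<n_0$, and $x$ lies in one of the $n_0$ gaps after the long one. With the other gaps fixed, $\sum_\ell1/d(x)\le Cn_0\ln D$. The total, $Cn_0^2x^{-1-\alpha}\ln D$, is negligible. From now on $x$ lies in the long gap.

*Modes outside the band, $k\ge n_0$.* Apply Lemma 1(ii) with $d'=\min(d(x),\lfloor x/2\rfloor)$. Then apply Lemma 5 to the cells between $x_0$ and $S_k$, with $g=g_\pm$. This gains a factor $e^{-\delta n_0}$ over the bound $C/d'$, up to powers of $\ln x$. For each value of $S_k$, we have $\sum_\ell p(\ell)/d'\le Cx^{-1-\alpha}\ln x$. The contribution is negligible.

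*Modes outside the band, $k<n_0$.* Gaps with $\ell>2x$ contribute at most $Cn_0x^{-1-\alpha}$. For $\ell\le2x$, put $d=S_{k+1}-x$. Lemma 1(i) gives $\varphi(x)^2\le C/x+C\kappa e^{-\delta\kappa d}$. Modes with $|\varphi(x_0)|<x^{-2}$ contribute at most $x^{-4}$ in each realization and can be dropped.

Let $\kappa_0=\ln^2x/x$. If $\kappa\le\kappa_0$, the second term is at most $C\min(\kappa_0,1/d)$, whose sum over $d\le2x$ is $O(\ln\ln x)$.

For $\kappa>\kappa_0$, consider the semi-infinite chain containing only the first $k$ scatterers. It has at most $k$ eigenvalues outside the band, with decay rates $\tilde\kappa_i$ that do not depend on $\ell$. Truncating $\varphi$ at $x/2$ and using Lemma 1(i) places $E$ within $Cx^2e^{-\kappa_0x/6}=o(\kappa_0^2)$ of its spectrum. Hence $\kappa/\tilde\kappa_i\in[1/2,2]$ for some $i$. The second term is then at most $C\sum_i\tilde\kappa_ie^{-\delta\tilde\kappa_id}$, whose sum over $d$ is $O(k)$.

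The total is $Cn_0(n_0+\ln\ln x)x^{-1-\alpha}$, which is negligible.

### C. Modes in the band

Let $\ell'=\min(\ell,L)+O(KD)$ be the length of the free stretch containing $x$. Modes in the band satisfy $\ell'\varphi_j(x)^2\le C$. For small $\varepsilon<\varepsilon_0$, gaps outside the range
$$(1+\varepsilon)x\le\min(\ell,L)\le x/\varepsilon\tag{S7}$$
therefore contribute $O(\varepsilon)\,x^{-1-\alpha}\ln x$. Constants may now depend on $\varepsilon$.

Condition on $s_{k+1}=\ell$, and take any sequence satisfying (S7) with $x\to\infty$ and $k/\ln x\to\xi>0$. The event $\Omega_{k,\ell}$ has conditional probability tending to one, and we work on it. As $k\to\infty$, the mean of $\mu=\sum_j\varphi_j(x_0)^2\delta_{E_j}$ converges weakly to $\nu$, since each moment depends on finitely many sites.

For smooth $\chi\ge0$, put $I_\chi(y)=\sum_j\chi(E_j)\varphi_j(x_0)^2\varphi_j(y)^2$. We claim that each $E_0\in(-2,2)$ with $2\xi\gamma(E_0)\ne1$ has a closed interval $J$ around it such that, for $\chi$ supported in the interior of $J$,
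$$\langle\ell'I_\chi(x)\rangle\longrightarrow\begin{cases}\int\chi\,d\nu,&2\xi\gamma(E_0)<1,\\[2pt]0,&2\xi\gamma(E_0)>1.\end{cases}\tag{S8}$$
Since $\ell'I_\chi(x)\le C$, events of vanishing probability can be discarded. Write $\gamma_0=\gamma(E_0)$.

**The case $2\xi\gamma_0<1$.** By Lemma 3(b), we may assume that all transfer matrices within $[0,S_k]$ have norm at most $R=x^{1/2-\sigma}$ on $J$, for some $\sigma>0$.

In the stretch, a mode equals $a_j\sin(q_jy+\vartheta_j)$. Its amplitude is $a_j^2=Q_{E_j}(\Phi_y)$, where
$$Q_E(\Psi_y)=\frac{\psi(y)^2+\psi(y+1)^2-E\,\psi(y)\psi(y+1)}{1-E^2/4}.$$
Its mass in the stretch is $m_j=a_j^2(\ell'/2+O(1))$. Also,
$$\varphi_j(x_0)^2=A(E_j)\,a_j^2,\qquad A(E)=\frac{\psi^-(x_0)^2}{Q_E(\Psi^-_{S_k})}\le CR^2.$$

We first show that the intensity $I_\chi$ outside the stretch vanishes. Each outside site carries at most $\max_j\varphi_j(x_0)^2\le CR^2/\ell'$, up to the bound on $\chi$. The sites before the long gap and in the next $K$ gaps thus carry $O(KDx^{-2\sigma})$.

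With high probability, for every $i\ge K$, the first $i$ gaps after the long one contain at least $\delta i$ cells and have total length at most $e^{i/\Xi}$. This follows from (S1) and a union bound. Each further site $y$ is then separated from $x_0$ by at least $\delta\Xi\ln(y/C)$ cells. For large $\Xi$, Lemma 5 makes the sum over these sites vanish. Therefore
$$\sum_j\chi(E_j)\varphi_j(x_0)^2(1-m_j)\longrightarrow0$$
in probability. Since $\varphi_j(x)^2\le a_j^2$, it follows that
$$\ell'I_\chi(x)=2\sum_j(\chi A)(E_j)\,\varphi_j(x)^2+o(1).\tag{S9}$$

The vector $\Psi^-_{S_k}$ is a polynomial in $E$ of degree at most $KD$, with norm between $1/R$ and $R$ on $J$. By Markov's polynomial inequality [15], its $i$th derivative is at most $C_i(KD)^{2i}R$. Thus
$$|(\chi A)^{(i)}|\le C_iR^2(KDR)^{2i}.$$
Now apply Jackson's theorem [15] with a large fixed $i$. Since $R^2=x^{1-2\sigma}$ and $d(x)\ge\delta x$, polynomials of degree $d(x)-2$ approximate $\chi A$ to within $1/x$ on $[-2-|W|,2+|W|]$. The same holds for $\chi A$ times any coefficient of $Q_E$.

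Such polynomials in $H$ have the same matrix elements on $\{x,x+1\}$ as in the clean infinite chain. With $\bar A=\pi^{-1}\int_0^\pi(\chi A)(2\cos q)\,dq$, this gives
$$\sum_j(\chi A)(E_j)\,\varphi_j(x)^2=\bar A+o(1),\qquad\int\chi\,d\mu=\sum_j(\chi A)(E_j)\,Q_{E_j}(\Phi_x)=2\bar A+o(1).$$
Together with (S9), this proves the first line of (S8).

**The case $2\xi\gamma_0>1$.** Take a small $\zeta>0$, put $k_1=\lfloor\zeta k\rfloor$, and choose $J$ from Lemma 3. With $e=(1,0)^{\mathsf T}$, define
$$F_1=\{E\in J:r^-(S_{k_1})\le e^{\gamma_0k_1/2}\},\qquad F_2=\{E\in J:\|T_{S_{k_1},S_{k-k_1}}e\|\le e^{(\gamma_0-\zeta)(k-2k_1)}\}.$$
Declare either set empty if one of its gaps exceeds $D$. The two sets are independent, and each has $O(KD)$ components. By Lemma 3(a), each contains a given energy with probability at most $Ce^{-\delta k_1}$. The endpoint argument of Sec. III C shows that they are disjoint with high probability.

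We discard three classes of modes with $E_j\in J$.

1. Modes with $E_j\notin F_1$ satisfy $\varphi_j(x_0)^2\le Ce^{-\gamma_0k_1}r_j(S_{k_1})^2$. They contribute at most $Ce^{-\gamma_0k_1}$ to $\ell'I_\chi(x)$.
2. Modes with $|\varphi_j(x_0)|<1/x$ contribute at most $C\ell'/x^2$.
3. Among the rest, consider those for which the minimum of $r_j$ on $[x_0,S_k]$ occurs at a site $a<S_{k-k_1}$. By (S1), we may assume that $\delta k_1$ cells lie between $a$ and $S_k$. Apply Lemma 4 with $f=\delta_{x_0}$, $w_j=\ell'\varphi_j(x)^2/C$, and $h$ a power of $\ln x$. The weights are admissible by Lemma 1(iii), because $x^{-2}C^{-KD}\le r_j(a)^2\le C/\ell'$. After summing over $a$, the mean contribution is at most $(\ln x)^Ce^{-\delta k_1}$.

Every remaining mode has $E_j\notin F_2$ and attains its minimum at some $a\in[S_{k-k_1},S_k]$. Gap matrices are bounded near $E_0$. Using the mirror image of (S3), we obtain
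$$C^{-k_1}e^{(\gamma_0-\zeta)(k-2k_1)}\le\|T_{x_0,a}(E_j)\|\le\frac{CKD}{r_j(a)},\qquad r_j(x)\le C^{k_1}r_j(a),$$
with $C$ independent of $\zeta$. Since $\xi\gamma_0>1/2$, a small enough $\zeta$ gives $r_j(x)^2=o(1/x)$, uniformly over these modes. This proves the second line of (S8).

### D. Summation

For all but countably many $\xi$, the set $\{2\xi\gamma=1\}\cup\{\pm2\}$ has zero $\nu$-measure. Use a partition of unity in (S8), and bound the remaining energies by $C$ times their $\mu$-measure. The mean contribution of the band to $\ell'I(x)$ then tends to
$$\nu\{E\in(-2,2):2\xi\gamma(E)<1\}.$$
This holds along every sequence obeying (S7), so it is uniform in $\ell$ and $L$.

Take $\Xi>1/(2\gamma_*)$. By dominated convergence, the sum over $k<K$ is asymptotic to
$$\ln x\int_0^\Xi\nu\{E\in(-2,2):2\xi\gamma(E)<1\}\,d\xi=\Lambda\ln x.$$
Letting $\varepsilon\to0$, the remaining factor is
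$$\sum_{\ell>x}\frac{p(\ell)}{\min(\ell,L)}\sim\frac c{1+\alpha}\Big(\frac\alpha{x^{1+\alpha}}+\frac1{L^{1+\alpha}}\Big).$$
This proves the asymptotic formula in Eq. (5).

Finally, $\Lambda<\infty$ because $\gamma_*>0$. Arbitrarily long gaps put $[-2,2]$ in the spectrum of the semi-infinite chain. Its spectral measure at $x_0$ is that at the cyclic site $1$, multiplied by the nonzero polynomial $\psi^-(x_0)^2$. Hence $\nu((-2,2))>0$ and $\Lambda>0$. ∎
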